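# Approximately amenable uniform algebras are trivial

Claude

*Autonomous unpublished manuscript*

**Abstract** We prove that the only approximately amenable uniform algebra on a compact space $X$ is $C(X)$, and that $R(X)$ is weakly amenable only when it equals $C(X)$. We also show that a maximal ideal of a uniform algebra which has an approximate identity has a bounded one. In the other direction, we give a separable uniform algebra with a non-peak point at which every point derivation, continuous or not, is zero.

&nbsp;

In [Co] Cole disproved the peak point conjecture by finding a non-trivial uniform algebra in which every maximal ideal has a bounded approximate identity. Feinstein showed that such an algebra may be strongly regular [F1], and also that it need not even be regular [F2]. These conditions at individual points therefore do not single out $C(X)$. One condition that does is amenability, which asks for a bounded approximate identity in the kernel of the product map $A\widehat\otimes A\to A$. This is a theorem of Sheinberg [S], extended to pointwise amenability by Dales and Ghahramani (see [FH]).

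It is natural to ask how far these conditions can be weakened. The following problems are left open in the survey of Feinstein and Heath [FH] (Questions 5.2 and 5.9, and Section 3).

(i) Is there a non-trivial, approximately amenable uniform algebra?

(ii) Is every Ditkin uniform algebra a strong Ditkin algebra? Is every strongly regular uniform algebra a Ditkin algebra?

(iii) Can $R(X)$ be non-trivial and weakly amenable?

(iv) In a separable uniform algebra, must a point at which there are no non-zero point derivations be a peak point?

This note settles all four. The main result, Theorem 6, answers (i) in the negative, so Sheinberg's theorem holds with no boundedness assumption. By contrast, there are commutative, semisimple Banach algebras which are approximately amenable but not amenable [GL].

The proof rests on a lemma about annihilating measures (Lemma 4), which also settles (ii). We then give negative answers to (iii) and (iv) by separate arguments. The last of these also shows that a non-trivial polynomial hull may carry no non-zero point derivations at all.

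We first fix our terminology.

**Notation** Compact spaces are Hausdorff, and measures on them are regular, complex Borel measures. The total variation norm of $\mu$ is $\|\mu\|$, and $\mu\perp I$ means that $\int f\,d\mu=0$ for all $f\in I$. We write $|f|_S$ for the supremum of $|f|$ on $S$.

A uniform algebra $A$ on $X$ is *trivial* if $A=C(X)$. Its character space is $\Phi_A$. For $x\in\Phi_A$, the ideal $M_x$ consists of the functions which vanish at $x$, and $J_x$ of those which vanish near $x$. For an ideal $M$, we write $M^2$ for the linear span (not closed) of the products of two elements of $M$.

We use two standard facts (see [Br] and [D, Theorem 4.3.5]). First, there are no non-zero point derivations at $x$ if and only if $M_x^2=M_x$. Second, the following are equivalent:

- $M_x$ has a bounded approximate identity;
- the point mass is the only probability measure on $\Phi_A$ which represents $x$;
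- $\{x\}$ is an intersection of peak sets.

When $\Phi_A$ is metrizable, these say that $x$ is a peak point.

**Definition 1** Let $A$ be a Banach algebra and let $Y$ be a Banach $A$-bimodule. A *derivation* is a linear map $D:A\to Y$ with $D(ab)=a\cdot D(b)+D(a)\cdot b$. It is *inner* if it has the form $a\mapsto a\cdot T-T\cdot a$ for some $T\in Y$. The algebra $A$ is:

- *amenable* if every continuous derivation into a dual bimodule is inner;
- *approximately amenable* [GL] if every such derivation is the limit of a net of inner derivations in the strong operator topology;
- *pointwise approximately amenable* if, for every such derivation $D:A\to Y$ and every $a\in A$, the element $D(a)$ lies in the closure of $\{a\cdot T-T\cdot a:T\in Y\}$;
- *pseudo-amenable* [GZ] if there is a net $(d_\alpha)$ in the projective tensor product $A\widehat\otimes A$ such that $a\cdot d_\alpha-d_\alpha\cdot a\to0$ and $\pi(d_\alpha)a\to a$ for all $a\in A$, where $\pi$ is the product map;
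- *weakly amenable* [BCD] if every continuous derivation into the dual $A'$ is inner.

The nets here need not be bounded. Amenability implies the other four properties, and approximate amenability implies its pointwise version. The algebra $C(X)$ is amenable (see [D]).

We need the basic facts about the Cauchy transform, which may be found in [G, Section II.8].

**Lemma 2** *Let $\mu$ be a non-zero measure with compact support in $\mathbf C$. Then $\int|\zeta-z|^{-1}d|\mu|(\zeta)$ is finite for almost all $z$ with respect to area, and $\int(\zeta-z)^{-1}d\mu(\zeta)$ is non-zero on a set of positive area.*

The next lemma represents a functional by a measure which, apart from a piece on a prescribed compact set, lives mostly where one function is large.

**Lemma 3** *Let $X$ be a compact space, let $I$ be a linear subspace of $C(X)$, and let $K\subseteq X$ be compact. Let $W\ge1$ and $\eta>0$, and let $\lambda$ be a linear functional on $I$ of norm at most $m$. Then there are measures $\alpha$ on $X$ and $\beta$ on $K$, and a function $g\in I$, such that*
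$$\|\alpha\|+\|\beta\|\le m,\qquad \lambda(f)=\int f\,d\alpha+W\int f\,d\beta\quad(f\in I),$$
$$|g|_X\le1,\qquad |g|_K\le 1/W,\qquad |\alpha|(\{|g|<1/2\})\le\eta .$$

**Proof** Give $I$ the norm $\max(|f|_X,W|f|_K)$, and let $N\le m$ be the corresponding norm of $\lambda$. The map $f\mapsto(f,Wf|K)$ is an isometry into $C(X)\oplus C(K)$ with the maximum norm. The Hahn–Banach and Riesz theorems give measures $\alpha$ and $\beta$ representing $\lambda$ as stated, with $\|\alpha\|+\|\beta\|=N$.

Choose $g$ in the unit ball for the new norm with $|\lambda(g)|\ge N-\eta/2$. Then
$$N-\eta/2\le\int|g|\,d|\alpha|+\|\beta\|=N-\int(1-|g|)\,d|\alpha| ,$$
and the last inequality of the lemma follows. Q.E.D.

Our main tool says that, after a small change, an annihilating measure has very little mass where some function in the annihilated space is small.

**Lemma 4** *Let $X$ be a compact space, let $I$ be a closed linear subspace of $C(X)$, and let $Z$ be the set of common zeros of the functions in $I$. Let $\sigma\perp I$ be a measure with $|\sigma|(Z)=0$, and let $\epsilon>0$. Then there are a function $F\in I$ and a measure $\tau\perp I$ such that $\|\tau-\sigma\|<\epsilon$ and*
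$$\int|F|^{-p}\,d|\tau|<\infty\qquad\text{for all }p>0 .$$

**Proof** Set $m_n=2^{-n^2}\epsilon/12$ for $n\ge0$. We shall choose functions $F_n\in I$ and measures $\tau_n$ such that $\tau_n$ is carried by the compact set
$$K_n=\{x\in X:|F_n(x)|\ge4^{-n}\}$$
and
$$\Big|\int f\,d\tau_n\Big|\le m_n|f|_X\qquad(f\in I).\tag{1}$$

To start, take a compact set $L\subseteq X\setminus Z$ with $|\sigma|(X\setminus L)<m_0$, and take $f_1,\dots,f_k\in I$ with no common zero on $L$. For each $x\in L$, the set of $t\in\mathbf C^k$ with $\sum t_jf_j(x)=0$ has Lebesgue measure zero. By Fubini's theorem, some linear combination of the $f_j$ is non-zero $|\sigma|$-almost everywhere on $L$. Let $F_0$ be a multiple of this combination so large that $|\sigma|(X\setminus K_0)\le m_0$, and let $\tau_0$ be the restriction of $\sigma$ to $K_0$. Since $\sigma\perp I$, (1) holds for $n=0$.

Suppose that $F_n$ and $\tau_n$ have been chosen. Apply Lemma 3 to the functional defined on $I$ by $\tau_n$, with
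$$K=K_n,\qquad W=2^{n+2},\qquad m=m_n,\qquad \eta=4^{-n-1}m_n,$$
to obtain $\alpha$, $\beta$ and $g$. We set $F_{n+1}=F_n+2^{-n}\theta g$, where $\theta$ is a point of the closed unit disc, chosen as follows.

If $|g(x)|\ge1/2$, then the complex numbers $\theta$ with
$$|F_n(x)+2^{-n}\theta g(x)|<4^{-n-1}$$
form a disc of radius at most $2^{-n-1}$. This covers a proportion at most $4^{-n-1}$ of the unit disc. Averaging over $\theta$, we find a value for which
$$|\alpha|(X\setminus K_{n+1})\le\eta+4^{-n-1}\|\alpha\|\le2^{-2n-1}m_n=m_{n+1}.\tag{2}$$
The bounds on $g$ give
$$|F_{n+1}-F_n|_X\le2^{-n},\qquad |F_{n+1}-F_n|_{K_n}\le4^{-n-1}.\tag{3}$$
In particular, $K_n\subseteq K_{n+1}$.

Now set
$$\tau_{n+1}=\tau_n-\alpha|K_{n+1}-2^{n+2}\beta .$$
This measure is carried by $K_{n+1}$. It defines the same functional on $I$ as the restriction of $\alpha$ to $X\setminus K_{n+1}$, so (2) gives (1) for $n+1$. We also have
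$$\|\tau_{n+1}-\tau_n\|\le2^{n+2}m_n.\tag{4}$$
This completes the inductive step.

By (3), the functions $F_n$ converge uniformly to some $F\in I$. Since the sets $K_n$ increase, (3) also shows that
$$|F|\ge4^{-n}-\sum_{j\ge n}4^{-j-1}\ge4^{-n}/2\qquad\text{on }K_n .$$
By (4), the measures $\tau_n$ converge in norm to a measure $\tau$, and $\tau\perp I$ by (1). As $\sum_{n\ge0}2^{n+2-n^2}<10$, we have $\|\tau-\sigma\|\le11m_0<\epsilon$.

Finally, $\tau_{n+1}-\tau_n$ is carried by $K_{n+1}$, and so
$$\int|F|^{-p}\,d|\tau|\le2^p\|\tau_0\|+\sum_{n=0}^\infty(2\cdot4^{n+1})^p\,2^{n+2}m_n<\infty .$$
Q.E.D.

We combine this with the use of the Cauchy transform that goes back to Bishop's peak point criterion for $R(X)$ [Bi].

**Proposition 5** *Let $A$ be a non-trivial uniform algebra on a compact space $X$. Then there are a function $F\in A$ and a measure $\tau$ on $X$ such that*
$$\tau(X)=1,\qquad\tau\perp FA,\qquad\int|F|^{-2}\,d|\tau|<\infty .$$

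**Proof** By the Stone–Weierstrass theorem there is an $f\in A$ with $\bar f\notin A$. Choose a measure $\mu\perp A$ with $\int\bar f\,d\mu\ne0$. The image of $\mu$ under $f$ is then a non-zero measure in the plane. Applying Lemma 2 to the images of $\mu$ and $|\mu|$, we find $c\in\mathbf C$ with
$$\int\frac{d|\mu|}{|f-c|}<\infty,\qquad\int\frac{d\mu}{f-c}\ne0 .$$

Let $I$ be the closure of $(f-c)A$, and set $\sigma=(f-c)^{-1}\mu$. Then $\sigma\perp I$, and $\sigma$ has no mass on the common zero set $\{f=c\}$ of $I$. Apply Lemma 4 with $\epsilon=|\sigma(X)|$. The resulting measure $\tau$ has $\tau(X)\ne0$, and it annihilates $FA$ because $FA\subseteq I$. Dividing $\tau$ by $\tau(X)$ gives the result. Q.E.D.

We now come to the main theorem. As in the usual proof of Sheinberg's theorem (see [D, Theorem 5.6.2]), we consider projections onto an invariant subspace of a Hilbert space. That proof applies Fuglede's theorem to a projection which commutes with the algebra. Here the projections only nearly commute with the algebra, and there is no bound on their norms. Proposition 5 takes the place of Fuglede's theorem.

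**Theorem 6** *Let $A$ be a uniform algebra on a compact space $X$. If $A$ is approximately amenable, then $A=C(X)$. The same conclusion holds if $A$ is pointwise approximately amenable, or if $A$ is pseudo-amenable.*

**Proof** Suppose that $A$ is non-trivial, and take $F$ and $\tau$ as in Proposition 5. Write $\|\cdot\|_2$ for the norm of $L^2(|\tau|)$. Let $H_1$ and $N$ be the closures in $L^2(|\tau|)$ of $A$ and of $FA$, respectively. Then $FH_1\subseteq N$, and $\int g\,d\tau=0$ for all $g\in N$.

Form the Hilbert space
$$H=(H_1/N)\oplus L^2(|\tau|).$$
Multiplication in each coordinate defines a contractive, unital homomorphism $\rho:A\to B(H)$. The closed subspace
$$G=\{(g+N,g):g\in H_1\}$$
is invariant under $\rho(A)$, and it contains the vector $\xi=(1+N,1)$.

Set $S=\rho(F)$, so that $S(g+N,k)=(0,Fk)$. Define two vectors in $H$ and two continuous linear functionals on $H$ by
$$\xi_0=(1+N,0),\qquad\xi_1=(0,1/F),$$
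$$\Lambda_0(g+N,k)=\int g\,d\tau,\qquad\Lambda_1(g+N,k)=\int\frac kF\,d\tau .$$
These satisfy
$$\xi=\xi_0+S\xi_1,\qquad S\xi_0=0,\qquad\Lambda_0S=0,\qquad\Lambda_0=\Lambda_1S\ \text{ on }G .$$

Let $R$ be any bounded operator on $H$ whose range lies in $G$. The four identities give
$$\begin{aligned}\Lambda_0(R\xi)&=\Lambda_1(SR\xi_0)+\Lambda_0(RS\xi_1)\\&=\Lambda_1\big((SR-RS)\xi_0\big)-\Lambda_0\big((SR-RS)\xi_1\big).\end{aligned}$$
The norms of $\xi_0$ and $\Lambda_0$ are at most $\|1\|_2$, and those of $\xi_1$ and $\Lambda_1$ are at most $\|1/F\|_2$. With $C=2\|1\|_2\|1/F\|_2$, we therefore have
$$|\Lambda_0(R\xi)|\le C\,\|SR-RS\| .\tag{5}$$
The constant $C$ does not depend on $R$.

Regard $B(H)$ as an $A$-bimodule by means of $\rho$. It is the dual of the bimodule of trace class operators. Since $G$ is invariant,
$$Y=\{T\in B(H):T(H)\subseteq G,\ T(G)=\{0\}\}$$
is a weak-$*$ closed sub-bimodule, and so it is itself a dual bimodule. Let $P$ be the orthogonal projection onto $G$. Then
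$$D(a)=\rho(a)P-P\rho(a)$$
defines a continuous derivation from $A$ into $Y$.

For $T\in Y$, the operator $R=P-T$ has range in $G$ and fixes $\xi$. Thus $\Lambda_0(R\xi)=\tau(X)=1$, and (5) gives
$$\|D(F)-(F\cdot T-T\cdot F)\|=\|SR-RS\|\ge1/C\qquad(T\in Y).$$
Hence $A$ is not pointwise approximately amenable. In particular, it is not approximately amenable.

For the last assertion, let $d\mapsto R_d$ be the contractive bimodule map from $A\widehat\otimes A$ to $B(H)$ with $R_{a\otimes b}=\rho(a)P\rho(b)$. Each $R_d$ has range in $G$, and $R_d\xi=\rho(\pi(d))\xi$. By (5),
$$\Big|\int\pi(d)\,d\tau\Big|\le C\,\|F\cdot d-d\cdot F\|\qquad(d\in A\widehat\otimes A).$$
Along a net as in the definition of pseudo-amenability, the left side would tend to $1$ and the right side to $0$. So $A$ is not pseudo-amenable. Q.E.D.

Lemma 4 also removes the boundedness assumption from the characterization of peak points by approximate identities.

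**Theorem 7** *Let $A$ be a uniform algebra on $X=\Phi_A$, and let $x\in X$. Suppose that each $f\in M_x$ lies in the closure of $fM_x$, as is the case when $M_x$ has an approximate identity. Then $M_x$ has a bounded approximate identity. If $X$ is metrizable, then $x$ is a peak point.*

**Proof** Suppose that $M_x$ has no bounded approximate identity. Then $x$ is represented by a probability measure whose restriction $\sigma$ to $X\setminus\{x\}$ is non-zero. Clearly $\sigma\perp M_x$.

Apply Lemma 4 with $I=M_x$, $Z=\{x\}$ and $\epsilon=\sigma(X)$. We obtain $F\in M_x$ and $\tau\perp M_x$ such that $\tau(X)\ne0$ and $1/F$ is $|\tau|$-integrable. For every $e\in M_x$,
$$|\tau(X)|=\Big|\int(1-e)\,d\tau\Big|\le|F-Fe|_X\int|F|^{-1}\,d|\tau| .$$
Thus $F$ is not in the closure of $FM_x$, a contradiction. Q.E.D.

Recall that $A$ is *strongly regular* if $J_x$ is dense in $M_x$ for all $x\in\Phi_A$. It is a *Ditkin algebra* if, for all $x$, each $f\in M_x$ lies in the closure of $fJ_x$. It is a *strong Ditkin algebra* if it is strongly regular and every maximal ideal has a bounded approximate identity.

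**Corollary 8** *Every Ditkin uniform algebra is a strong Ditkin algebra. There is a strongly regular uniform algebra which is not a Ditkin algebra.*

**Proof** A Ditkin algebra is strongly regular, and Theorem 7 applies to it at every point. This proves the first statement. The second follows, because [F1] contains a strongly regular uniform algebra which is not a strong Ditkin algebra (see also [FH, Section 3.2]). Q.E.D.

We turn to problem (iii). For a compact plane set $X$, let $R(X)$ be the uniform closure on $X$ of the rational functions with poles off $X$.

The Swiss cheese of [F2] is built so that differentiation along an interval is continuous for the uniform norm. In [F3], [H] and [I], the deleted discs are placed with care so that $R(X)$ is not weakly amenable although it has no non-zero, continuous point derivations. We show that differentiation is always continuous in an integrated sense, for every $X$ with $R(X)\neq C(X)$.

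We quote two theorems. The first is due to Calderón and Zygmund [CZ]. For every finite complex measure $\nu$ in the plane, the limit
$$B\nu(z)=\lim_{r\to0}\int_{|\zeta-z|>r}\frac{d\nu(\zeta)}{(\zeta-z)^2}$$
exists for almost all $z$. Moreover, the area of $\{|B\nu|>t\}$ is at most an absolute constant times $\|\nu\|/t$.

The second is due to Nikishin (see [GR, Chapter VI]). Let $E_0$ be a set of finite, positive area. Let $T$ be a linear map from an $L^2$ space into the measurable functions on $E_0$, continuous for convergence in measure. Then there are a set $E\subseteq E_0$ of positive area and a constant $C$ such that the area of $\{z\in E:|Tf(z)|>t\}$ is at most $C\|f\|_2^2/t^2$ for all $f$ and all $t>0$. In particular, $T$ is bounded as a map into $L^1(E)$.

**Theorem 9** *Let $X$ be a compact plane set with $R(X)\ne C(X)$. Then there are a set $E\subseteq X$ of positive area and a constant $C$ such that*
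$$\int_E|f'|\,dx\,dy\le C|f|_X$$
*for every rational function $f$ with poles off $X$. Consequently $R(X)$ is not weakly amenable.*

**Proof** Take a non-zero measure $\mu\perp R(X)$ on $X$, and set $h(z)=\int(\zeta-z)^{-1}d\mu(\zeta)$. Then $h=0$ off $X$. Let $E_0$ be the set of $z\in X$ at which this integral converges absolutely, $B\mu(z)$ exists, $|h(z)|\ge1/k$ and $|B\mu(z)|\le k$. By Lemma 2 and the theorem of Calderón and Zygmund, we may fix $k$ so that $E_0$ has positive area.

Let $f$ be rational with poles off $X$, and let $z\in E_0$. The function
$$\zeta\mapsto\frac{f(\zeta)-f(z)-f'(z)(\zeta-z)}{(\zeta-z)^2}$$
is also rational with poles off $X$, so $\mu$ annihilates it. Since $\mu$ has no atom at $z$, we obtain
$$f'(z)h(z)=\int\frac{f(\zeta)-f(z)}{(\zeta-z)^2}\,d\mu(\zeta)=B(f\mu)(z)-f(z)B\mu(z),$$
where the integral converges absolutely. Thus
$$|f'|\le k|B(f\mu)|+k^2|f|_X\qquad\text{on }E_0 .$$

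By the weak type estimate, the map $g\mapsto B(g\mu)|E_0$ on $L^2(|\mu|)$ is continuous for convergence in measure. Nikishin's theorem gives a set $E\subseteq E_0$ of positive area for which this map is bounded into $L^1(E)$. The stated inequality follows.

Differentiation therefore extends to a continuous derivation $D:R(X)\to L^1(E)$, which takes the coordinate function to $1$. Sending $f$ to the functional $g\mapsto\int_EgD(f)\,dx\,dy$ gives a non-zero, continuous derivation into $R(X)'$. It is not inner, because $R(X)$ is commutative. Q.E.D.

It remains to discuss (iv). By Cohen's factorization theorem, $M_x^2=M_x$ at every peak point. The converse holds for $R(X)$ [Br, Corollary 3.3.11], and it fails for some non-separable uniform algebras [Co]. Outside the class of uniform algebras, Willis [W] found separable, commutative Banach algebras which factor but have no bounded approximate identity.

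In the separable case, Cole's construction supplies square roots only for a dense set of functions, and the usual argument then excludes only the continuous point derivations. The next theorem passes from approximate to exact factorization. Its easy half is a category argument of the kind used by Loy [L].

**Theorem 10** *Let $M$ be a closed ideal in a commutative, unital Banach algebra $A$. Suppose that there are $a_1,\dots,a_n\in M$ such that $J=a_1A+\dots+a_nA$ is dense in $M$. For $m\in\mathbf N$, set*
$$S_m=\Big\{\sum_{j=1}^mu_jv_j:\ u_j,v_j\in M,\ \|u_j\|\le1,\ \|v_j\|\le1\Big\}.$$
*Then $M^2=M$ if and only if, for some $m$, the closure of $S_m$ is a neighbourhood of $0$ in $M$. For such an $m$, every element of $M$ is a sum of $n+2m$ products of two elements of $M$.*

**Proof** If $M^2=M$, then $M=\bigcup_m mS_m$. By Baire's theorem some $\overline{S_m}$ has an interior point, and then $\overline{S_{2m}}\supseteq\overline{S_m}-\overline{S_m}$ is a neighbourhood of $0$.

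Conversely, suppose that $\overline{S_m}$ contains every element of $M$ of norm less than $r$, where $r>0$. Let $V$ be the Banach space of tuples
$$w=(b_1,\dots,b_n,c_1,\dots,c_m,d_1,\dots,d_m)$$
of elements of $M$, with the maximum norm. Define a continuous map $Q:V\to M$ by
$$Q(w)=\sum_{i=1}^na_ib_i+\sum_{j=1}^mc_jd_j .$$
Call $w$ *good* if all the $c_j$ and $d_j$ lie in $J$.

We claim that, for each good $w$ and each $\epsilon>0$, there is a number $\delta(w,\epsilon)\in(0,\epsilon]$ with the following property. Whenever $e\in M$, $\|e\|<\delta(w,\epsilon)$ and $\eta>0$, there is a good $w'$ with
$$\|w'-w\|\le\epsilon,\qquad\|Q(w)+e-Q(w')\|<\eta .$$

To prove this, write $c_j=\sum_ia_is_{ij}$ and $d_j=\sum_ia_it_{ij}$, with $s_{ij},t_{ij}\in A$. Set
$$\gamma=\epsilon\Big/\Big(1+\sum_{i,j}(\|s_{ij}\|+\|t_{ij}\|)\Big),\qquad\delta(w,\epsilon)=\min(r\gamma^2,\epsilon).$$
Given $e$ and $\eta$, there are $u_j,v_j\in M$ of norm at most $\gamma$ with $\|e-\sum u_jv_j\|<\eta$. Since $J$ is a dense subspace, we may take them in $J$. Define $w'$ by
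$$b_i'=b_i-\sum_j(s_{ij}v_j+t_{ij}u_j),\qquad c_j'=c_j+u_j,\qquad d_j'=d_j+v_j .$$
Then $w'$ is good and $\|w'-w\|\le\epsilon$. The change in the $b_i$ cancels the cross terms $c_jv_j+u_jd_j$, so that $Q(w')=Q(w)+\sum u_jv_j$. This proves the claim.

We have no control over $\delta(w',\cdot)$, so we use two tuples and correct them in turn. Let $f\in M$. After scaling, we may suppose that $\|f\|<\delta(0,1)$. Starting from $w_0=w_1=0$, we choose good tuples $w_k$ such that the errors
$$e_k=f-Q(w_k)-Q(w_{k+1})$$
satisfy $\|e_k\|<\delta(w_k,2^{-k})$. Given $w_k$ and $w_{k+1}$, apply the claim with
$$w=w_k,\qquad \epsilon=2^{-k},\qquad e=e_k,\qquad \eta=\delta(w_{k+1},2^{-k-1}),$$
and let $w_{k+2}$ be the resulting tuple. Then $e_{k+1}=Q(w_k)+e_k-Q(w_{k+2})$ has norm less than $\eta$, as required.

Since $\|w_{k+2}-w_k\|\le2^{-k}$, the sequences $(w_{2k})$ and $(w_{2k+1})$ converge, say to $w$ and $\tilde w$. Since $e_k\to0$, we have $f=Q(w)+Q(\tilde w)$. Collecting the terms involving each $a_i$ leaves $n+2m$ products. Q.E.D.

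The counterexample to (iv) is one of the classical algebras of Arens and Singer [AS].

**Corollary 11** *There are a separable uniform algebra $A$ and a point $x\in\Phi_A$ such that $M_x^2=M_x$, although $x$ lies outside the Shilov boundary. In particular, $x$ is not a peak point.*

**Proof** Let $\Gamma$ be the compact dual of the discrete group $\mathbf Q$, and write $\chi_q$ $(q\in\mathbf Q)$ for the characters of $\Gamma$. Let $A$ be the closed linear span in $C(\Gamma)$ of the $\chi_q$ with $q\ge0$. This is a separable uniform algebra.

Integration against Haar measure is a character $x$ of $A$. Its kernel $M$ is the closed linear span of the $\chi_q$ with $q>0$. The function $\chi_1$ has modulus $1$ on $\Gamma$ and vanishes at $x$. So $x\notin\Gamma$, and $x$ is outside the Shilov boundary.

The functions $\chi_{1/N}\,p(\chi_{1/N})$, where $N\in\mathbf N$ and $p$ is a polynomial, form a dense subspace of $M$. Each is the product of $\chi_{1/(2N)}$ and an element of $M$ with the same norm as the original function. Thus $\overline{S_1}$ is the closed unit ball of $M$.

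For rational $q>0$ and $k\in\mathbf N$, let $U_{q,k}$ be the set of pairs $(a_1,a_2)\in M\times M$ such that
$$\operatorname{dist}(\chi_q,\ a_1A+a_2A)<1/k .$$
This set is open. To see that it is dense, approximate a given pair by $(wp_1(w),wp_2(w))$, where $w=\chi_{1/N}$, the number $Nq$ is an integer, and $p_1,p_2$ are polynomials with $p_1\ne0$. After adding a small constant to $p_2$, we may suppose that $p_1$ and $p_2$ are coprime. The ideal generated by this pair then contains $w$, and hence $\chi_q$.

By Baire's theorem some pair lies in every $U_{q,k}$, and it generates a dense ideal of $M$. Theorem 10 now shows that every element of $M$ is a sum of four products. Q.E.D.

For a compact set $X\subseteq\mathbf C^n$, let $P(X)$ be the uniform closure of the polynomials on $X$. Its character space is the polynomial hull $\widehat X$. Cole, Ghosh and Izzo [CGI] constructed a compact set $X\subseteq\mathbf C^3$ with $\widehat X\ne X$ such that $\{g^2:g\in P(X)\}$ is dense in $P(X)$. They deduced that $P(X)$ has no non-zero, continuous point derivations. Theorem 10 excludes the discontinuous ones too.

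**Corollary 12** *Let $X\subseteq\mathbf C^n$ be compact, and suppose that the squares are dense in $P(X)$. Then every point derivation on $P(X)$ is zero. In particular, this happens for some compact set $X\subseteq\mathbf C^3$ with $\widehat X\ne X$.*

**Proof** Let $x\in\widehat X$. The functions $z_i-x_i$ generate a dense ideal of $M_x$.

Let $f\in M_x$ with $|f|_X<1$, and choose $g_k\in P(X)$ with $g_k^2\to f$. Then $g_k(x)\to0$ and $|g_k|_X\to|f|_X^{1/2}$. So the functions $u_k=g_k-g_k(x)$ eventually lie in the unit ball of $M_x$, and $u_k^2\to f$. Theorem 10 applies with $m=1$, and gives $M_x^2=M_x$. Q.E.D.

Theorem 10 leaves two questions open. The first concerns the number of products needed.

**Question 1.** Let $A$ be a separable uniform algebra, and suppose that every element of $M_x$ is a single product of two elements of $M_x$. Must $x$ be a peak point?

The second asks whether finite generation is needed in Corollary 12.

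**Question 2.** Can a separable uniform algebra in which the squares are dense have a non-zero point derivation?

&nbsp;

**REFERENCES**

[AS] Arens, R. and Singer, I.M., Generalized analytic functions, *Trans. Amer. Math. Soc.* 81 (1956), 379–393.

[BCD] Bade, W.G., Curtis, P.C., Jr. and Dales, H.G., Amenability and weak amenability for Beurling and Lipschitz algebras, *Proc. London Math. Soc.* (3) 55 (1987), 359–377.

[Bi] Bishop, E., A minimal boundary for function algebras, *Pacific J. Math.* 9 (1959), 629–642.

[Br] Browder, A., *Introduction to Function Algebras*, W.A. Benjamin, New York, 1969.

[CZ] Calderón, A.P. and Zygmund, A., On the existence of certain singular integrals, *Acta Math.* 88 (1952), 85–139.

[Co] Cole, B.J., *One-point parts and the peak point conjecture*, Ph.D. dissertation, Yale Univ., 1968.

[CGI] Cole, B.J., Ghosh, S.N. and Izzo, A.J., A hull with no nontrivial Gleason parts, *Indiana Univ. Math. J.* 67 (2018), 739–752.

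[D] Dales, H.G., *Banach Algebras and Automatic Continuity*, Clarendon Press, Oxford, 2000.

[F1] Feinstein, J.F., A non-trivial, strongly regular uniform algebra, *J. London Math. Soc.* (2) 45 (1992), 288–300.

[F2] Feinstein, J.F., Trivial Jensen measures without regularity, *Studia Math.* 148 (2001), 67–74.

[F3] Feinstein, J.F., A counterexample to a conjecture of S.E. Morris, *Proc. Amer. Math. Soc.* 132 (2004), 2389–2397.

[FH] Feinstein, J.F. and Heath, M.J., Regularity and amenability conditions for uniform algebras, in *Function Spaces*, Contemp. Math. 435 (2007), 159–169.

[G] Gamelin, T.W., *Uniform Algebras*, Prentice-Hall, Englewood Cliffs, 1969.

[GR] García-Cuerva, J. and Rubio de Francia, J.L., *Weighted Norm Inequalities and Related Topics*, North-Holland, Amsterdam, 1985.

[GL] Ghahramani, F. and Loy, R.J., Generalized notions of amenability, *J. Funct. Anal.* 208 (2004), 229–260.

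[GZ] Ghahramani, F. and Zhang, Y., Pseudo-amenable and pseudo-contractible Banach algebras, *Math. Proc. Cambridge Philos. Soc.* 142 (2007), 111–123.

[H] Heath, M.J., A note on a construction of J.F. Feinstein, *Studia Math.* 169 (2005), 63–70.

[I] Izzo, A.J., A sharper Swiss cheese, arXiv:2211.14684.

[L] Loy, R.J., Multilinear mappings and Banach algebras, *J. London Math. Soc.* (2) 14 (1976), 423–429.

[S] Sheinberg, M.V., A characterization of the algebra $C(\Omega)$ in terms of cohomology groups, *Uspekhi Mat. Nauk* 32 (1977), no. 5, 203–204.

[W] Willis, G.A., Examples of factorization without bounded approximate units, *Proc. London Math. Soc.* (3) 64 (1992), 602–624.
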